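\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\title{Equiangular tight frames of size $d\times 2d$\\
in every dimension divisible by sixteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d$ divisible by $16$ we construct an equiangular tight frame of
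$2d$ vectors in $\C^d$. This proves the $d\times2d$ conjecture of Fallon and
Iverson on an infinite arithmetic progression; the remaining dimensions are
not settled here. Samples of the hyperbolic gamma function give a real
circulant matrix of any odd order satisfying a quadratic identity. The
reciprocity law for Stark units, recently proved by Radchenko and Wheeler,
shows that a Galois conjugate of this matrix is Hermitian up to a scalar,
with unimodular entries off a small constant diagonal. One fixed array of
order $32$ then removes the diagonal exactly.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Origin of the problem}

Among $N>d$ unit vectors in $\C^d$, some two have an inner product of modulus
at least $\sqrt{(N-d)/(d(N-1))}$ \cite{Welch}. The configurations attaining
this bound are the \emph{equiangular tight frames} of size $d\times N$, and
each of them is an optimal packing of $N$ lines \cite{SH}. Deciding which
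sizes occur is a central existence problem of finite frame theory.

At $N=2d$ the problem has a simple matrix form. Call a square matrix $S$ of
order $N$ a \emph{Hermitian conference matrix} if
\begin{equation}\label{eq:conference}
 S=S^*,\qquad S_{jj}=0,\qquad |S_{jk}|=1\quad(j\ne k),\qquad S^2=(N-1)I .
\end{equation}
An equiangular tight frame of size $d\times2d$ exists exactly when there is
such a matrix of order $2d$. Real solutions are symmetric conference
matrices, which are subject to arithmetic obstructions. Purely imaginary
solutions correspond to skew Hadamard matrices. Fallon and Iverson
conjectured that no obstruction survives over $\C$, so that a $d\times2d$
equiangular tight frame exists for every $d$ \cite{FI}.

\subsection*{What was known}

Table~\ref{tab:known} lists the main earlier results. The infinite families
start from prime powers or from skew Hadamard matrices and enlarge them by
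product constructions. Numerical solutions have been found through
$d=1500$ \cite{IJM}. We know of no earlier construction that covers an
infinite arithmetic progression of dimensions, or any set of positive
density.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{|p{0.25\linewidth}|p{0.30\linewidth}|p{0.34\linewidth}|}
\hline
Reference & Method & Dimensions obtained\\
\hline\hline
Paley matrices, see \cite{SH,FI} & Quadratic characters &
 $d=(q+1)/2$, with $q$ an odd prime power\\
\hline
Fallon--Iverson \cite{FI} & Doubling &
 $2d$ whenever $d$ occurs; $d=N-1$ from a skew Hadamard matrix of order
 $N\ge4$\\
\hline
Iverson--Jasper--Mixon \cite{IJM} & Finite fields; certified Newton
 iteration & A further prime-power family; all $d\le165$\\
\hline
Glazyrin \cite{Gla} & Tensor multiplication and powers &
 Product families built from known frames\\
\hline
This paper & Double sine samples & All multiples of $16$\\
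\hline
\end{tabular}
\caption{Constructions of $d\times2d$ equiangular tight frames.}
\label{tab:known}
\end{table}

A useful comparison is with the asymptotic existence theorems for Hadamard
matrices \cite{Seb,Cra}. These reach every odd number $m$ after multiplying
it by a power of two, but that power grows with $m$. Here the power of two
is an absolute constant.

\subsection*{Samples at real quadratic periods}

Our method comes from Huang's construction of cyclic Haagerup--Izumi fusion
categories \cite{Huang}. He takes the hyperbolic gamma function at two real
quadratic periods whose difference is an integer and whose sum equals their
product. Its integer samples are then periodic up to sign, and the residue
theorem converts a known Fourier integral into a finite Fourier transform.
Finally, a field automorphism exchanges the two embeddings of the quadratic
field. Closely related ideas were found independently by Radchenko and
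Wheeler \cite{RW1} and by Gannon, Schopieray and Yadav \cite{GSY}.

Huang's period difference is odd. We need an even one, because the Hermitian
symmetry below comes from translation by half a period. We therefore give
the contour argument in full, although the technique is his.

We also need the absolute values of the conjugated samples. These are
predicted by Stark's conjecture \cite{Stark}, and they are supplied by the
reciprocity law of Radchenko and Wheeler \cite{RW2}. The same input turns
the ghost configurations of Appleby, Flammia and Kopp \cite{AFK} into $d^2$
equiangular lines. What we use is stated as Theorem~\ref{thm:RW}.

\subsection*{The construction}

For odd $m\ge3$ put $\epsilon=m+\sqrt{m^2+1}$ and $r=\epsilon^{-1/2}$. The
conjugated samples give a Hermitian circulant $A$ of order $m$, with diagonal
$r$ and all other entries unimodular, such that
\[
 A^2+(A^{\mathsf T})^2\quad\text{is a scalar matrix.}
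\]
If $r$ were zero, this would at once give a Hermitian conference matrix of
order $2m$. Since $r\ne0$, deleting the diagonal leaves an error that is
linear in $A$ and $A^{\mathsf T}$.

We cancel this error by using many copies of $A$ and $A^{\mathsf T}$ in a
block matrix. In the diagonal blocks the entry $r$ is replaced by $0$. In the
other blocks it is replaced by numbers of modulus one, chosen so that the
real parts average to $r$. This requires two freely adjustable phases in an
array with no empty blocks, and we find one in the left and right regular
representations of a twisted dihedral algebra.

Substituting commuting circulants into arrays is the classical method of
orthogonal designs \cite{GS}. One ingredient of our array is Alamouti's
$2\times2$ complex design \cite{Ala}, and the last step is a two-variable
form of the doubling in \cite{FI}.

\section{Overview}

\begin{theorem}\label{thm:main}
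Let $d$ be a positive multiple of $16$. There is a Hermitian conference
matrix of order $2d$. Consequently there are $2d$ unit vectors in $\C^d$ that
form a tight frame and whose pairwise inner products all have modulus
$(2d-1)^{-1/2}$.
\end{theorem}

There are four steps.
\begin{enumerate}
\setlength{\itemsep}{2pt}
\item \textbf{Build a real circulant.} Compute the finite Fourier transform
of a ratio of hyperbolic gamma samples, and multiply its values at
frequencies that differ by $\pi$.
\item \textbf{Move the entries to the unit circle.} Express the samples
through ray class invariants, and apply a field automorphism.
\item \textbf{Cancel the diagonal.} Substitute the resulting circulant into
two commuting arrays of order eight.
\item \textbf{Assemble the frame.} Fill in the empty diagonal blocks, and
double to reach the even multiples of $16$.
\end{enumerate}

\paragraph{External input.}
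Apart from classical facts about the double sine function and zeta functions,
the proof uses only Theorem~\ref{thm:RW}. That theorem comes from recent
preprints, and Theorem~\ref{thm:main} depends on it. No step relies on
machine computation.

\subsection*{Notation}
Until Section~\ref{sec:frames}, $m\ge3$ is a fixed odd integer and $n=2m$. A
number is \emph{unimodular} if it has absolute value one. Scalars are
identified with scalar matrices.
\begin{center}
\small
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$\epsilon=m+\sqrt{m^2+1}$, $r=\epsilon^{-1/2}$ & unit of norm $-1$, and the
 diagonal to be removed\\
$\omega_1,\omega_2$; $\Omega$ & the periods and their sum\\
$\Lambda=\omega_1\Z_{\ge0}+\omega_2\Z_{\ge0}$ & nonnegative combinations of
 the periods\\
$F,R$; $u,p$ & meromorphic functions; sequences of samples\\
$P,A$ & real circulant and Hermitian circulant\\
$\mathsf L,\mathsf R$ & left and right regular representations\\
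\bottomrule
\end{tabular}
\end{center}

\part{Construction and the quadratic identity}

\section{The samples and their Fourier transform}

\subsection{The hyperbolic gamma function}

For periods $\omega_1,\omega_2>0$ with sum $\Omega$, let
$\zeta_2(s,z)=\sum_{j,k\ge0}(z+j\omega_1+k\omega_2)^{-s}$ be the Barnes zeta
function. For $0<z<\Omega$ one has
\begin{equation}\label{eq:barnes}
 \zeta_2(0,z)=\zeta_2(0,\Omega-z),\qquad
 \log\gamma(z)=\zeta_2'(0,z)-\zeta_2'(0,\Omega-z),
\end{equation}
where the second equation defines the hyperbolic gamma function
$\gamma(z)=\gamma(z;\omega_1,\omega_2)$, the reciprocal of the double sine
function. We recall its standard properties from \cite{KK} and
\cite[Section~3.1]{Huang}. It is unchanged when $z,\omega_1,\omega_2$ are
multiplied by a common positive number. It extends meromorphically to $\C$,
with poles in $-\Lambda$ and zeros in $\Omega+\Lambda$. It satisfies
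\begin{gather}
 \gamma(z+\omega_1)=2\sin(\pi z/\omega_2)\,\gamma(z),\qquad
 \gamma(z+\omega_2)=2\sin(\pi z/\omega_1)\,\gamma(z),\label{eq:shift}\\
 \gamma(z)\gamma(\Omega-z)=1,\qquad \gamma(\Omega/2)=1,\qquad
 \gamma(\omega_1)=\sqrt{\omega_1/\omega_2}.\label{eq:reflect}
\end{gather}
Uniformly for $x$ in bounded intervals,
\begin{equation}\label{eq:asym}
 \log|\gamma(x+iy)|=\frac{\pi(x-\Omega/2)}{\omega_1\omega_2}\,|y|+O(1)
 \qquad(|y|\to\infty).
\end{equation}

From now on take $\omega_1=1+\epsilon$ and $\omega_2=1+\epsilon^{-1}$. Since
$\epsilon-\epsilon^{-1}=n$,
\begin{equation}\label{eq:periods}
 \omega_1-\omega_2=n,\qquad \omega_1\omega_2=\Omega,\qquad
 \omega_1^{-1}+\omega_2^{-1}=1,\qquad \omega_1/\omega_2=\epsilon .
\end{equation}
The number $\omega_2$ is irrational and
$j\omega_1+k\omega_2=jn+(j+k)\omega_2$. Hence $0$ is the only integer in
$\Lambda$.

The one integral we need is the two-gamma Fourier integral \cite{FKV}, in the
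form recorded in \cite[proof of Lemma~3.1]{Huang}. For real $h,c,\theta$ with
$-\Omega<h<c<0$ and $|\theta|<\pi(1+h/\Omega)$,
\begin{equation}\label{eq:beta}
 \int_{c-i\infty}^{c+i\infty}e^{-i\theta z}\gamma(-z)\gamma(z-h)\frac{dz}{i}
 =\sqrt\Omega\,e^{-ih\theta/2}\gamma(-h)\,\Gamma_h(\theta),
\end{equation}
where
\[
 \Gamma_h(\theta)=
 \gamma\Bigl(\frac{\Omega+h}{2}+\frac{\Omega\theta}{2\pi}\Bigr)
 \gamma\Bigl(\frac{\Omega+h}{2}-\frac{\Omega\theta}{2\pi}\Bigr).
\]

Fix $|\theta|<\pi$, and let $h$ vary in the half-plane
$\Re h>\Omega(|\theta|/\pi-1)$ with the discrete set $\Lambda$ removed. This
domain is connected. On it the pole sets $h-\Lambda$ and $\Lambda$ of the
integrand are disjoint, and \eqref{eq:asym} gives locally uniform exponential
decay. Replace the line in \eqref{eq:beta} by a contour that has $h-\Lambda$
on its left and $\Lambda$ on its right. Such a contour can be kept fixed
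locally in $h$, so the integral is holomorphic in $h$. The right side is
holomorphic there as well. Thus \eqref{eq:beta} holds with a separating
contour throughout this domain, and in particular at $h=m$.

\subsection{The samples}

Put
\[
 F(z)=\gamma(\omega_1-z)=\frac1{\gamma(\omega_2+z)},\qquad
 R(z)=\frac{F(z)}{F(z-m)}=\gamma(\omega_1-z)\gamma(\omega_2+z-m).
\]
The values of $F$ at the integers are real, finite and nonzero. By
\eqref{eq:reflect},
\[
 F(z)F(n-z)=1,\qquad F(0)=\sqrt\epsilon,\qquad F(m)=1,\qquad
 F(n)=1/\sqrt\epsilon .
\]
By \eqref{eq:shift}, $F(z+n)/F(z)=\sin(\pi z/\omega_1)/\sin(\pi z/\omega_2)$.
For an integer $a$, \eqref{eq:periods} gives
$\sin(\pi a/\omega_2)=(-1)^{a+1}\sin(\pi a/\omega_1)$. Therefore
\begin{equation}\label{eq:Fsigns}
 F(a+n)=(-1)^{a+1}F(a),\qquad F(a)F(-a)=(-1)^{a+1}
 \qquad(a\in\Z\setminus\{0\}).
\end{equation}
As $m$ is odd, it follows that $F(-m)=F(3m)=1$. For integers $a$ not
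divisible by $m$, it also follows that
\begin{equation}\label{eq:Rsigns}
 R(a+n)=-R(a),\qquad R(m-a)=-R(a),\qquad R(a)R(-a)=(-1)^{a+1}.
\end{equation}

The set
\[
 \mathcal S=\bigl(\{0,1,\dots,n-1\}\setminus\{m\}\bigr)\cup\{3m\}
\]
represents each residue class modulo $n$ once. Define $u\colon\Z\to\R$ by
$u=R$ on $\mathcal S$ and $u(a+n)=-u(a)$. Then $u(a)=R(a)$ whenever
$m\nmid a$. Since $R(0)=R(3m)=\sqrt\epsilon$, we have
$u(0)=-u(m)=\sqrt\epsilon$. Consequently
\begin{equation}\label{eq:usym}
 u(m-a)=-u(a)\qquad\text{for every }a\in\Z .
\end{equation}
Finally set
\begin{equation}\label{eq:p}
 p(x)=(-1)^xu(2x).
\end{equation}
This sequence has period $m$, and \eqref{eq:Rsigns} gives
\begin{equation}\label{eq:precip}
 p(0)=\sqrt\epsilon,\qquad p(x)p(-x)=-1\quad(m\nmid x).
\end{equation}

\subsection{The finite transform}

Call $\theta$ \emph{admissible} if $\theta=\pi j/n$ with $j$ odd and $|j|<n$.
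Then $e^{-in\theta}=-1$, so the sum
\[
 \Phi(\theta)=\sum_{a\bmod n}(-1)^au(a)e^{-i\theta a}
\]
does not depend on the choice of representatives.

\begin{lemma}[Finite transform]\label{lem:fourier}
For every admissible $\theta$,
$\Phi(\theta)=\sqrt\Omega\,e^{-im\theta/2}\,\Gamma_m(\theta)$.
\end{lemma}

\begin{proof}
Consider the functions
\[
 K(z)=\frac{\pi e^{-i\theta z}R(z)}{\sin\pi z},\qquad
 G(z)=\gamma(-z)\gamma(z-m).
\]

\emph{A difference equation.}
Write $\alpha=\pi z/\omega_1$, $\beta=\pi z/\omega_2$ and
$c=\pi m/\omega_1$. Then $\alpha+\beta=\pi z$ and $\pi m/\omega_2=\pi m-c$.
We have $R(z+n)=\gamma(\omega_2-z)\gamma(\omega_1+z-m)$. Since $m$ is odd,
\eqref{eq:shift} yields
\[
 R(z)=-4\sin\beta\,\sin(\alpha-c)\,G(z),\qquad
 R(z+n)=4\sin\alpha\,\sin(\beta+c)\,G(z).
\]
Now $\sin\alpha\sin(\beta+c)-\sin\beta\sin(\alpha-c)=\sin c\,\sin\pi z$.
Using $e^{-in\theta}=-1$ and $\sin\pi(z+n)=\sin\pi z$, we get
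\begin{equation}\label{eq:difference}
 K(z+n)-K(z)=-4\pi\sin c\;e^{-i\theta z}G(z).
\end{equation}

\emph{The contour.}
Choose $0<\eta<1$ so that $m-\Lambda$ does not meet $[-\eta,0]$. Let
$\mathcal C$ consist of the upward line $\Re z=-\eta$ together with a small
counterclockwise circle around each positive point of $m-\Lambda$. Each
circle is to enclose no other point of the discrete set
$\Z\cup\Lambda\cup(m-\Lambda)$. This is a separating contour for
\eqref{eq:beta} at $h=m$.

Put $\nu(w)=1$ if $\Re w<-\eta$ or $w$ is inside one of the circles, and
$\nu(w)=0$ otherwise. By \eqref{eq:asym}, $K$ decays exponentially in
vertical strips. The residue theorem gives
\begin{equation}\label{eq:residues}
 \int_{\mathcal C}\bigl(K(z+n)-K(z)\bigr)\frac{dz}{2\pi i}
 =\sum_w\bigl(\nu(w-n)-\nu(w)\bigr)\Res_{z=w}K(z).
\end{equation}

\emph{The residues.}
A pole $w$ of $R$ lies in $\omega_1+\Lambda$ or in $m-\omega_2-\Lambda$. In
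the first case $w$ and $w-n$ both lie in $\Lambda$, where $\nu=0$. In the
second case both lie in $m-\Lambda$, where $\nu=1$. So these poles contribute
nothing.

The other poles of $K$ are the integers $a$, with residues
$(-1)^ae^{-i\theta a}R(a)$. An integer has $\nu(a)=1$ exactly when $a<0$ or
$a=m$. Hence $\nu(a-n)-\nu(a)$ equals $1$ on $\mathcal S$ and $0$ at every
other integer. The right side of \eqref{eq:residues} is therefore
$\Phi(\theta)$.

By \eqref{eq:difference} and \eqref{eq:beta}, the left side is
$-2\sin c\,\gamma(-m)\sqrt\Omega\,e^{-im\theta/2}\Gamma_m(\theta)$. The proof
is completed by
\[
 1=\gamma(\omega_1-m)=-2\sin(\pi m/\omega_2)\gamma(-m)
  =-2\sin c\,\gamma(-m).\qedhere
\]
\end{proof}

\subsection{The quadratic identity}

\begin{lemma}[Opposite frequencies]\label{lem:opposite}
If $\theta>0$ is admissible, then so is $\theta-\pi$, and
$\Phi(\theta)\Phi(\theta-\pi)=\Omega$.
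\end{lemma}

\begin{proof}
Write $\theta=\pi j/n$. The first claim holds because $n$ is even. Put
$y=\Omega j/(2n)$ and $x_\pm=(\Omega+m)/2\pm y$. Since
$\Omega/2=\omega_1-m$, the two arguments in $\Gamma_m(\theta-\pi)$ are
$\omega_1-x_-$ and $\Omega+\omega_1-x_+$. Reflection and the shifts give
\[
 \Gamma_m(\theta)\Gamma_m(\theta-\pi)
 =\frac{\gamma(x_-)}{\gamma(x_-+\omega_2)}\cdot
  \frac{\gamma(x_+)}{\gamma(x_+-\omega_1)}
 =\frac{\sin\bigl(\pi(x_+-\omega_1)/\omega_2\bigr)}{\sin(\pi x_-/\omega_1)} .
\]
Here $x_+-\omega_1=y-m/2$ and $x_-=\omega_1-m/2-y$. The denominator is
nonzero, because $0<y<\omega_1-m$ implies $0<x_-<\omega_1$. By
\eqref{eq:periods},
\[
 \frac{x_+-\omega_1}{\omega_2}+\frac{x_-}{\omega_1}
 =1-\frac m2+\frac{ny}{\Omega}=1+\frac{j-m}{2}\in\Z .
\]
The quotient of sines is thus $(-1)^{(j-m)/2}$. The two exponential factors
from Lemma~\ref{lem:fourier} have product $e^{-i\pi(j-m)/2}$, which is the
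same sign.
\end{proof}

\begin{proposition}[Quadratic identity]\label{prop:P}
The real circulant $P=(p(j-k))_{j,k\in\Z/m\Z}$ satisfies
\[
 P^2+(P^{\mathsf T})^2=\Omega .
\]
\end{proposition}

\begin{proof}
For $\xi^m=1$ let $\widehat p(\xi)=\sum_{x\bmod m}p(x)\xi^x$. As $\theta$ runs
over the $m$ positive admissible values, $\xi=-e^{-2i\theta}$ runs over all
$m$th roots of unity. Split $\Phi(\theta)$ into the terms $a=2x$ and
$a=m-2x$, with $x$ taken modulo $m$. By \eqref{eq:usym} and \eqref{eq:p},
\[
 \Phi(\theta)=\widehat p(\xi)+e^{-im\theta}\widehat p(\xi^{-1}),\qquad
 \Phi(\theta-\pi)=\widehat p(\xi)-e^{-im\theta}\widehat p(\xi^{-1}).
\]
Since $e^{-2im\theta}=-1$, Lemma~\ref{lem:opposite} says that
$\widehat p(\xi)^2+\widehat p(\xi^{-1})^2=\Omega$. The left sides of these
$m$ equations are the eigenvalues of the circulant $P^2+(P^{\mathsf T})^2$.
\end{proof}

\part{Passage to the unit circle}

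\section{The samples as ray class invariants}

\subsection{The arithmetic input}

Let $\K\subset\R$ be a real quadratic field, let $\infty$ denote the given
real embedding, and let $\mathfrak f$ be a nonzero ideal of $\mathcal O_\K$.
In the ray class group modulo $\mathfrak f\infty$, let $\mathfrak R$ be the
class of the principal ideals generated by negative elements congruent to $1$
modulo $\mathfrak f$. For a ray class $\mathfrak A$ with partial zeta
function $\zeta(s,\mathfrak A)$, put
\[
 D(s,\mathfrak A)=\zeta(s,\mathfrak A)-\zeta(s,\mathfrak R\mathfrak A),
 \qquad X(\mathfrak A)=\exp D'(0,\mathfrak A).
\]
The function $D$ is a linear combination of $L$-functions of characters
ramified at exactly one real place. By their functional equations,
$D(0,\mathfrak A)=0$.

\begin{theorem}[Radchenko--Wheeler \cite{RW1,RW2}]\label{thm:RW}
Each Stark--Shintani invariant $X(\mathfrak A)$ is algebraic. If $\sigma$ is
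an automorphism of $\C$ that is nontrivial on $\K$, then
$|\sigma X(\mathfrak A)|=1$.
\end{theorem}

Algebraicity is proved in \cite{RW1}. The Galois action predicted by Stark is
established in \cite{RW2}, which we cite through the accounts in
\cite[Section~1]{Var} and \cite[Section~1]{VLO}. The second assertion is the
following standard consequence of that action. A power of $X(\mathfrak A)$
lies in the ray class field, embedded in $\R$ above the other real place of
$\K$, and the Artin symbol of $\mathfrak R$ inverts it. Composing this
embedding with $\sigma$ gives an embedding above $\infty$, in which that
Artin symbol is complex conjugation.

\subsection{A cone calculation}

Take $\K=\Q(\epsilon)$ and $L=\Z+\Z\epsilon$, and write $\xi\mapsto\xi'$ for
conjugation. Thus $\epsilon^2=1+n\epsilon$ and $\epsilon'=-\epsilon^{-1}$.
Fix an integer $0<a<n$, and put $x=a(1+\epsilon)/n$. Since
$(\epsilon-1)x=a\epsilon\in L$, multiplication by $\epsilon$ preserves $x+L$.
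Define
\[
 Z(s)=\sum_{\xi\in(x+L)/\langle\epsilon\rangle}\sgn(\xi)\,|\Nm\xi|^{-s}.
\]

We use Shintani's limit formula \cite{Shi} in the following form. Let
$\eta>1$ be a totally positive unit, and let $\xi=x_1+x_2\eta$ with rational
$0<x_1,x_2<1$. Then
\begin{equation}\label{eq:shintani}
\begin{split}
 &\frac{d}{ds}\Big|_{s=0}\sum_{j,k\ge0}
 \Bigl(\Nm(\xi+j+k\eta)^{-s}-\Nm(1+\eta-\xi+j+k\eta)^{-s}\Bigr)\\
 &\hspace{50mm}=\log\gamma(\xi;1,\eta)+\log\gamma(\xi';1,\eta').
\end{split}
\end{equation}

\begin{lemma}[Limit formula]\label{lem:limit}
$Z'(0)=2\log F(a)$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $x+L$ minus that of $-x+L$. It is odd
and $\epsilon$-invariant. It vanishes on $\Q$ because $a/n\notin\Z$, and
hence on every line $\Q\epsilon^j$. For $v,w$ of the form $\pm\epsilon^j$,
let $C(v,w)$ be the open cone that they span. Each $\langle\epsilon\rangle$-orbit
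of positive elements contains exactly one $\langle\epsilon^2\rangle$-orbit of
totally positive elements. Therefore
\[
 Z(s)=\sum_{\xi\in C(1,\epsilon^2)}\chi(\xi)\Nm(\xi)^{-s}.
\]

Let $\iota_1(\xi)=\xi$ and $\iota_2(\xi)=\xi'$. If $\iota_k(v)$ and
$\iota_k(w)$ are positive, consider the series
$\sum_{\xi\in C(v,w)}\chi(\xi)\iota_k(\xi)^{-s}$, and let $B_k(v,w)$ be its
derivative at $s=0$. The series is a finite sum of differences
\[
 \zeta_2\bigl(s,\iota_k(\xi)\bigr)-\zeta_2\bigl(s,\iota_k(v+w-\xi)\bigr)
\]
with periods $\iota_k(v),\iota_k(w)$, one for each $\xi\in x+L$ in the open
parallelogram on $v,w$. By \eqref{eq:barnes} it vanishes at $s=0$, so a
positive rescaling does not change its derivative there. Since $\chi$ is odd
and $\epsilon$-invariant,
\[
 B_1(\epsilon v,\epsilon w)=B_1(v,w),\qquad
 B_2(-\epsilon v,-\epsilon w)=-B_2(v,w).
\]
Also, \eqref{eq:shintani} and \eqref{eq:barnes} give
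$Z'(0)=B_1(1,\epsilon^2)+B_2(1,\epsilon^2)$.

The ray through $\epsilon^2=1+n\epsilon$ subdivides $C(1,\epsilon)$, so
\[
 B_1(1,\epsilon^2)=B_1(1,\epsilon)-B_1(\epsilon,\epsilon^2)=0 .
\]
The ray through $1=\epsilon^2+n(-\epsilon)$ subdivides
$C(-\epsilon,\epsilon^2)$, so
\[
 B_2(1,\epsilon^2)=B_2(-\epsilon,\epsilon^2)-B_2(1,-\epsilon)
 =-2B_2(1,-\epsilon).
\]
The only point of $x+L$ in the parallelogram on $1,-\epsilon$ is
$a/n+(1-a/n)(-\epsilon)$. Apply $\iota_2$ and then rescale by $\omega_1$.
The periods become $\omega_1,\omega_2$, and the point becomes
$(a/n)\omega_1+(1-a/n)\omega_2=\omega_2+a$. Hence
$B_2(1,-\epsilon)=\log\gamma(\omega_2+a)=-\log F(a)$.
\end{proof}

\begin{proposition}[Unimodular conjugates]\label{prop:unimodular}
Let $\sigma$ be an automorphism of $\C$ with $\sigma(\epsilon)=-\epsilon^{-1}$.
Then $|\sigma F(a)|=1$ for all integers $0<a<n$.
\end{proposition}

\begin{proof}
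Choose a nonzero ideal $\mathfrak b$ of $\mathcal O_\K$ contained in $L$.
Write $x+L$ as a finite disjoint union of cosets $y+\mathfrak b$ with $y>0$,
and choose $k\ge1$ such that $\epsilon^k$ preserves each of them. For each
$y$ put
\[
 \mathfrak g_y=y\mathcal O_\K+\mathfrak b,\qquad
 \mathfrak f_y=\mathfrak b\mathfrak g_y^{-1},
\]
and let $\mathfrak A_y$ be the class of $y\mathfrak g_y^{-1}$ modulo
$\mathfrak f_y\infty$.

The map $\xi\mapsto\xi\mathfrak g_y^{-1}$ sends the positive elements of
$y+\mathfrak b$ onto the integral ideals in $\mathfrak A_y$. It sends the
negative elements onto the integral ideals in $\mathfrak R\mathfrak A_y$. In
both cases the fibers are the orbits of the group of positive units congruent
to $1$ modulo $\mathfrak f_y$. Let $e_y$ be the index of
$\langle\epsilon^k\rangle$ in that group. Then
\[
 kZ(s)=\sum_ye_y\,(\Nm\mathfrak g_y)^{-s}D(s,\mathfrak A_y).
\]
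Differentiate at $s=0$, using $D(0,\mathfrak A_y)=0$ and
Lemma~\ref{lem:limit}. This gives $F(a)^{2k}=\prod_yX(\mathfrak A_y)^{e_y}$,
and Theorem~\ref{thm:RW} applies to each factor.
\end{proof}

\section{The Hermitian circulant}

\begin{proposition}\label{prop:seed}
For every odd $m\ge3$ there is a Hermitian circulant $A$ of order $m$, with
diagonal entries $r=\epsilon^{-1/2}$ and all other entries unimodular, such
that
\begin{equation}\label{eq:seed}
 A^2+(A^{\mathsf T})^2=2(m-1)+2r^2 .
\end{equation}
\end{proposition}

\begin{proof}
Extend the conjugation of $\K$ to an automorphism $\sigma$ of $\C$. Then
$\sigma(\sqrt\epsilon)^2=-r^2$, so $c=r/\sigma(\sqrt\epsilon)$ equals $\pm i$.
Let $A=c\,\sigma(P)$, with $\sigma$ applied to each entry. By
\eqref{eq:precip}, the diagonal entries of $A$ equal $r$, and
$A_{jk}A_{kj}=1$ for $j\ne k$.

For $0<x<m$ we have $p(x)=\pm F(2x)/F(2x-m)$. Here $2x-m\ne0$, and if
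$2x-m<0$ then $F(2x-m)=\pm F(2x+m)$ by \eqref{eq:Fsigns}. So $p(x)$ is, up to
sign, a quotient of two samples $F(a)$ with $0<a<n$.
Proposition~\ref{prop:unimodular} gives $|A_{jk}|=1$ for $j\ne k$. Together
with $A_{jk}A_{kj}=1$, this shows that $A$ is Hermitian.

Finally, apply $\sigma$ to Proposition~\ref{prop:P}:
\[
 A^2+(A^{\mathsf T})^2=-\sigma(\Omega)=\epsilon+\epsilon^{-1}-2
 =2m-2+2r^2.\qedhere
\]
\end{proof}

For example, when $m=3$ the first row of $A$ is
$(r,e^{i\varphi},e^{-i\varphi})$, with $r^2=\sqrt{10}-3$ and
$2\cos^2\varphi+2r\cos\varphi=1$.

Set
\[
 U=A-r,\qquad V=A^{\mathsf T}-r .
\]
These Hermitian circulants have zero diagonal and unimodular entries
elsewhere. In terms of them, \eqref{eq:seed} reads
\begin{equation}\label{eq:UV}
 U^2+V^2+2r(U+V)=2(m-1).
\end{equation}
Since $\epsilon>6$, we also have $0<r<1/2$.

\part{Algebraic removal of the diagonal}

\section{Two commuting arrays of order eight}

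Let $\mathcal D$ be the group algebra of the dihedral group of order $16$,
with its central involution set equal to $-1$. It has generators $g,t$ with
\[
 g^4=-1,\qquad t^2=1,\qquad tgt=g^{-1},\qquad g^*=g^{-1},\qquad t^*=t .
\]
Declare its basis $g^jt^k$ ($0\le j<4$, $0\le k<2$) to be orthonormal. Left
or right multiplication by a basis element is then a signed permutation
matrix.

Let $\mathcal R$ be the commutative $*$-algebra of complex circulants of
order $m$. For $f=\sum_hf_hh$, with $h$ running over the basis and
$f_h\in\mathcal R$, let $\mathsf L(f)$ and $\mathsf R(f)$ be the $8\times8$
block matrices of left and right multiplication by $f$. They have three
properties.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[(a)] Each diagonal block is $f_1$. Each other block is $\pm f_h$ for
some $h\ne1$.
\item[(b)] The map $\mathsf L$ preserves products, $\mathsf R$ reverses them,
and both preserve adjoints.
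\item[(c)] Every $\mathsf L(f)$ commutes with every $\mathsf R(f')$.
\end{enumerate}

The elements
\[
 J_1=ig^2,\qquad J_2=t,\qquad J_3=g^2t
\]
are self-adjoint, square to $1$ and anticommute in pairs. They satisfy
$J_1J_2=iJ_3$. The element $\kappa=g+g^{-1}=g-g^3$ is central and
self-adjoint, and $\kappa^2=2$.

\begin{lemma}[Three Hermitian variables]\label{lem:M}
For Hermitian $x_1,x_2,x_3\in\mathcal R$, let
\[
 \mu=x_1(ig+ig^3-gt+g^3t)+x_2(ig^2+t)+x_3\,g^2t .
\]
Then $\mu^*=\mu$ and $\mu^2=4x_1^2+2x_2^2+x_3^2$.
\end{lemma}

\begin{proof}
We have $\mu=x_1\kappa(J_1-J_2)+x_2(J_1+J_2)+x_3J_3$. The three elements
$\kappa(J_1-J_2)$, $J_1+J_2$ and $J_3$ are self-adjoint and anticommute in
pairs. Their squares are $4$, $2$ and $1$.
\end{proof}

\begin{lemma}[Two complex variables]\label{lem:N}
For arbitrary $y,z\in\mathcal R$, let
\[
 \lambda=y(1+ig^2)+y^*(g-ig^3)+z(t+ig^2t)-z^*(gt-ig^3t).
\]
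Then $\lambda\lambda^*=\lambda^*\lambda=4(yy^*+zz^*)$.
\end{lemma}

\begin{proof}
Put $e_\pm=1\pm J_1$. These elements are self-adjoint and commute with $g$,
and they satisfy $e_\pm^2=2e_\pm$ and $e_+e_-=0$. It follows that
$w=\tfrac12(e_++ge_-)$ is unitary, with $we_+=e_+$ and $we_-=ge_-$. Hence
$\lambda=wq$, where
\[
 q=ye_++y^*e_-+ze_+t-z^*e_-t .
\]
Write $y=y_0+iy_1$ and $z=z_0+iz_1$ with Hermitian $y_0,y_1,z_0,z_1$. Then
\[
 q=2y_0+2i\,(y_1J_1+z_1J_2+z_0J_3).
\]
Thus $qq^*=q^*q=4(y_0^2+y_1^2+z_0^2+z_1^2)=4(yy^*+zz^*)$. This element is
central and $w$ is unitary, so the same value results for $\lambda$.
\end{proof}

The factor $w$ serves to separate $y$ from $y^*$ and $z$ from $z^*$. Each of
the eight basis elements appears in $\lambda$ with a single variable as its
coefficient, up to a fourth root of unity. The same is true in $\mu$ for the
seven basis elements other than $1$.

\section{Cancellation of the linear terms}

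\begin{proposition}\label{prop:block}
For every odd $m\ge3$ there is a Hermitian matrix $W$, made of $16\times16$
circulant blocks of order $m$, with the following properties. Its diagonal
blocks are zero, all entries of its other blocks are unimodular, and
\begin{equation}\label{eq:block}
 W^2+I_{16}\otimes U^2=16m-1 .
\end{equation}
\end{proposition}

\begin{proof}
Since $0<r<1/2$, there are unimodular numbers $b,b'$ with
\[
 \Re b=2r-\tfrac14,\qquad \Re b'=2r-1 .
\]
In Lemmas~\ref{lem:M} and~\ref{lem:N} substitute
\[
 x_1=V+1,\qquad x_2=U+1,\qquad x_3=U-1,\qquad y=U+b,\qquad z=V+b' .
\]
Every entry of each of these five circulants is unimodular. Put
$M=\mathsf L(\mu)$, $N=\mathsf R(\lambda)$ and
\[
 W=\begin{pmatrix}M&N\\N^*&-M\end{pmatrix}.
\]
By (a) and (b), $W$ is Hermitian and its blocks are as claimed.

By (c), the off-diagonal part of $W^2$ vanishes. The two lemmas then show
that $W^2+I_{16}\otimes U^2$ is $I_{16}$ tensored with
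\begin{align*}
 &U^2+4(V+1)^2+2(U+1)^2+(U-1)^2+4(U+b)(U+\bar b)+4(V+b')(V+\bar b')\\
 &\qquad=8U^2+8V^2+(2+8\Re b)\,U+(8+8\Re b')\,V+15\\
 &\qquad=8\bigl(U^2+V^2+2r(U+V)\bigr)+15 .
\end{align*}
By \eqref{eq:UV}, this equals $16(m-1)+15=16m-1$.
\end{proof}

\part{Assembly of the frames}

\section{From the block identity to equiangular lines}
\label{sec:frames}

The case $T=0$ of the next lemma is the doubling of \cite{FI} for conference
matrices.

\begin{lemma}[Doubling with two variables]\label{lem:double}
Let $W$ and $T$ be commuting Hermitian matrices of order $\ell$ with zero
diagonals, and suppose that $W^2+T^2=\ell-1$. Suppose that in each
off-diagonal position one of them has a unimodular entry and the other has
the entry zero. Then
\[
 S=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\otimes W
  +\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}\otimes T
  +\begin{pmatrix}0&-i\\i&0\end{pmatrix}\otimes I_\ell
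\]
is a Hermitian conference matrix of order $2\ell$.
\end{lemma}

\begin{proof}
The three $2\times2$ matrices are Hermitian and anticommute in pairs, and
their squares are $2$, $2$ and $1$. Since $W$, $T$ and $I_\ell$ commute, $S$
is Hermitian and $S^2=2(W^2+T^2)+1=2\ell-1$. The supports of $W$, $T$ and
$I_\ell$ partition the $\ell^2$ positions. Each entry of $S$ therefore comes
from exactly one summand. The diagonal entries come from the third summand
and vanish, and all other entries are unimodular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $d=16\cdot2^km$ with $k\ge0$ and $m$ odd.

Suppose first that $m\ge3$. Take $W$ from Proposition~\ref{prop:block}, and
let $T=I_{16}\otimes U$. These matrices commute because all their blocks are
circulant and $T$ repeats one block along the diagonal. The matrix $T$ has
zero diagonal, and it is unimodular in exactly those off-diagonal positions
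where $W$ vanishes. By \eqref{eq:block}, Lemma~\ref{lem:double} applies with
$\ell=16m$. It gives a Hermitian conference matrix of order $32m$. Applying
the lemma $k$ more times with $T=0$ gives one of order $2d$.

If $m=1$, then $2d$ is a power of two. In this case start from the zero
matrix of order $1$, and apply the lemma repeatedly with $T=0$.

Now let $S$ satisfy \eqref{eq:conference} with order $2d$. It has trace zero,
so its eigenvalues $\pm\sqrt{2d-1}$ each have multiplicity $d$. Hence
$I+S/\sqrt{2d-1}$ is twice an orthogonal projection of rank $d$, and its
diagonal entries equal $1$. It is therefore the Gram matrix of a tight frame
of $2d$ unit vectors in $\C^d$. Its off-diagonal entries have modulus
$(2d-1)^{-1/2}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not prove the whole conjecture of Fallon and
Iverson, since it says nothing when $16\nmid d$. The factor $16$ comes only
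from the size of the array used to remove $r$, and we do not claim that this
array is the smallest possible. The stronger conjecture of \cite{IJM} asks
for frames made of two circulant blocks, and it is not addressed here. The
matrices constructed for $m\ge3$ are complex, and we draw no conclusion about
real conference matrices or Hadamard matrices.
\end{remark}

\end{document}
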